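\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\done}{\hfill$\Box$\medskip}
\begin{document}

\begin{center}
{\Large\bf A Second Order Zero Bias Inequality with Application to Optimal Bounds in Simple Random Sampling}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $W$ be the sum of a simple random sample of size $n$ from a population of $N$ numbers with mean zero, variance one and fourth moment $\beta$, and let $\sigma^2=n(N-n)/(N-1)$. For populations with vanishing third moment, Goldstein and Reinert showed that $W/\sigma$ is within order $1/n$ of a standard normal $Z$ on smooth test functions. We give the optimal form of their bound: for every population and every $0<n<N$,
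\[
|Eh(W/\sigma)-Eh(Z)|\le \frac{|EW^3|}{6\sigma^3}\|h^{(3)}\|+\frac{\beta+1}{24\sigma^2}\|h^{(4)}\|.
\]
The first coefficient is best possible for every population, and the factor $(\beta+1)/24$ is best possible for every $n$ and $\beta$. The proof rests on a sharp second order comparison of $W$ with its zero bias transform. We also obtain explicit bounds for test functions with only two derivatives, and the exact asymptotic constant when $n/N$ has a limit in $(0,1)$.
\end{abstract}

\section{Introduction}

In Stein's method [\ref{st72}], [\ref{st86}], the error of a normal approximation is computed through a differential equation. Let $Z$ be standard normal, write $\Phi h=Eh(Z)$, and for a test function $h$ let $f$ solve
\begin{equation}\label{stein}
xf'(x)-f''(x)=h(x)-\Phi h.
\end{equation}
Goldstein and Reinert [\ref{gr}] associated to each $W$ with mean zero and variance $\sigma^2\in(0,\infty)$ its zero biased distribution, the law of a variable $W^*$ for which
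\begin{equation}\label{zb}
EWg(W)=\sigma^2Eg'(W^*)
\end{equation}
for all smooth $g$. Together these equations give
\begin{equation}\label{basic}
Eh(W/\sigma)-\Phi h=Ef''(W^*/\sigma)-Ef''(W/\sigma).
\end{equation}
When $EW^3=0$ the variables $W$ and $W^*$ have the same mean, and the right side is of second order.

The principal application in [\ref{gr}] is to sampling. Let $a_1,\ldots,a_N$ be real numbers, not necessarily distinct, with
\begin{equation}\label{pop}
\sum a_i=0,\qquad \sum a_i^2=N,\qquad \sum a_i^3=N\alpha,\qquad \sum a_i^4=N\beta,
\end{equation}
and let $W$ be the sum of $n$ of them drawn without replacement, so that $\sigma^2=n(N-n)/(N-1)$. For $\alpha=0$, Theorem 4.1 of [\ref{gr}] bounds $|Eh(W/\sigma)-\Phi h|$ by an explicit combination of $\|h^{(3)}\|$ and $\|h^{(4)}\|$. When $n/N\to p\in(0,1)$, that bound behaves as
\begin{equation}\label{old}
\frac1n\left\{B_1\|h^{(3)}\|+B_2\|h^{(4)}\|\right\},\qquad B_2=\frac{11\beta+45}{8(1-p)},
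\end{equation}
where $B_1>0$ depends on the sixth moment of the population.

Our purpose is to find the best bound of this kind. Theorem \ref{main} shows that, with no condition on the population or on the sampling fraction,
\begin{equation}\label{new}
|Eh(W/\sigma)-\Phi h|\le \frac{|EW^3|}{6\sigma^3}\|h^{(3)}\|+\frac{\beta+1}{24\sigma^2}\|h^{(4)}\|,
\end{equation}
and that neither coefficient can be reduced. Under the hypothesis $\alpha=0$ of [\ref{gr}], the term containing $B_1$ disappears altogether and $B_2$ is divided by more than 33.

The order of the error has been studied extensively. Robinson [\ref{rob}] and Bloznelis and G\"otze [\ref{bg}] give Edgeworth expansions of distribution functions in finite population sampling, under conditions which exclude lattice populations, and Goldstein [\ref{g07}] gives explicit $L^1$ bounds of order $n^{-1/2}$. Expansions for smooth functions were obtained through Stein's equation by Barbour [\ref{b86}] for independent summands (see also Fang and Liu [\ref{fl}]), and by Schneller [\ref{sch}] for linear rank statistics, a class which contains $W$. These expansions identify the rate $1/n$, but not the best constant in an inequality valid for all $n$ and $N$. An optimal constant for sampling was found by Mattner and Schulz [\ref{msz}], for the Kolmogorov distance and symmetric hypergeometric laws.

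More is known about constants under independence. Goldstein [\ref{g10}] and Tyurin [\ref{ty}] proved a sharp bound on the $L^1$ distance between a distribution and its zero bias transform, and Tyurin deduced the optimal bound in terms of $\|h^{(3)}\|$; see Mattner and Shevtsova [\ref{ms}] for a refinement. We follow the same plan one order higher. For i.i.d.\ standardized summands with vanishing third moment, Gaunt [\ref{gaunt}] obtained the bound $(EX^4+3)\|h^{(4)}\|/(24n)$. There one can replace $EX^4+3$ by $EX^4+1$ with classical tools. The symmetric law on $\pm1$ is smallest in the 4-convex order of [\ref{dls}] among laws with its first three moments, which settles $n=1$, and the summands can then be exchanged for normal ones one at a time. This last step requires independence. The content of (\ref{new}) is that the same constant holds for sampling without replacement, with $n$ replaced by the exact variance $\sigma^2$.

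The difficulty is that dependence contributes terms of the same order as the main term, so that estimating them separately loses the constant. We keep track of their signs by means of an exact identity, built from an exchangeable pair in the sense of [\ref{st86}] and one further variable. The identity reduces the problem to covariance inequalities for monotone functions.

Section 2 contains this identity and an inequality for monotone functions. Section 3 converts comparisons of $W$ with $W^*$ into bounds on the normal approximation. In Section 4 we carry out the construction for simple random sampling, prove (\ref{new}) and its optimality, and then treat functions with two derivatives and the limit $n/N\to p$.

\section{A Second Order Zero Bias Identity}

Throughout, $\|g^{(k)}\|$ denotes the Lipschitz constant of $g^{(k-1)}$; lower derivatives need not be bounded. Let $W$ have mean zero, variance $\sigma^2>0$ and finite fourth moment, and put
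\[
\gamma=\frac{EW^3}{\sigma^3},\qquad \kappa=\frac{EW^4-3\sigma^4}{\sigma^2}.
\]
By (\ref{zb}), $EW^*=\sigma\gamma/2$ and $E(W^*)^2=EW^4/(3\sigma^2)$. The linear functional
\[
\Delta(\phi)=E\phi(W^*)-E\phi(W)-EW^*\,E\phi'(W)
\]
therefore vanishes on affine functions and equals $\kappa/6$ at $\phi(x)=x^2/2$. We measure the discrepancy between $W$ and $W^*$ by
\[
\delta_1=\sup_{\|\phi'\|\le1}|E\phi(W^*)-E\phi(W)|,\qquad
\delta_2=\sup_{\|\phi''\|\le1}|\Delta(\phi)|.
\]

Suppose that $W,W',V$ are bounded variables on one space, and set $D=W-W'$ and $T=W-V$. Assume that for some constant $\theta>0$,
\begin{equation}\label{frame}
(W,W',V)\stackrel{d}{=}(W',W,V),\qquad \theta E(D|W)=W,\qquad \theta E(DT|W)=\sigma^2.
\end{equation}
The first condition implies
\begin{equation}\label{anti}
E\{D(F(W,V)-F(W',V))\}=2E\{DF(W,V)\}
\end{equation}
for continuous $F$, and in particular $\theta ED^2=2\sigma^2$. For a function $w$ write
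\[
\nabla w=w(W)-w(W'),\qquad K(w)=\frac{\theta}{\sigma^2}\Cov(DT^2,w(W)),
\]
and let $K_0$ be the value of $K$ at $w(x)=x$.

\begin{theorem}\label{identity}
Under (\ref{frame}) the following hold.
\begin{enumerate}
\item If $\|\phi''\|<\infty$, then
\begin{equation}\label{id}
2\Delta(\phi)=\frac{1}{ED^2}E\Big\{D\int_{W'}^W(x-V)^2\phi''(x)\,dx\Big\}-K(\phi').
\end{equation}
\item We have
\begin{equation}\label{var}
\delta_2\le\frac{\kappa}{6}+K_0-\inf\Big\{K(w)+\frac{E\{D(\nabla u)^3\}}{12\,ED^2}\Big\},
\end{equation}
where the infimum is over nondecreasing $u,w$ with $u(x)+w(x)=x$.
\item We have $\delta_1^2\le K_0+\kappa/3$.
\end{enumerate}
\end{theorem}

\pf 1. Let $g'=\phi$. The function
\[
F(x,V)=(x-V)^2\phi'(x)-2(x-V)\phi(x)+2g(x)
\]
has derivative $(x-V)^2\phi''(x)$ in $x$. By (\ref{anti}), (\ref{frame}) and (\ref{zb}), the first term on the right of (\ref{id}) equals
\[
\frac{\theta}{\sigma^2}E\{DT^2\phi'(W)\}-2E\phi(W)+2E\phi(W^*).
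\]
The choice $\phi(x)=x$ shows that $\theta E(DT^2)/\sigma^2=-2EW^*$. The last display is therefore $K(\phi')+2\Delta(\phi)$.

2. Since $\phi$ may be replaced by $-\phi$, it suffices to bound $\Delta(\phi)$ from above when $\|\phi''\|\le1$. The functions $u(x)=(x-\phi'(x))/2$ and $w(x)=(x+\phi'(x))/2$ are nondecreasing with sum $x$, so $0\le u'\le1$. If $u$ increases by $\ell$ over an interval, then, integrating over that interval,
\[
\int\{(x-V)^2-\ell^2/4\}u'(x)\,dx\ge\int_{-\ell/2}^{\ell/2}(x^2-\ell^2/4)\,dx=-\frac{\ell^3}{6},
\]
that is, $\int(x-V)^2u'(x)\,dx\ge\ell^3/12$. Hence, for either sign of $D$,
\[
D\int_{W'}^W(x-V)^2u'(x)\,dx\ge\frac{D(\nabla u)^3}{12}.
\]
Write $\phi(x)=x^2/2-2\psi(x)$ with $\psi'=u$, so that $\Delta(\phi)=\kappa/6-2\Delta(\psi)$. Apply (\ref{id}) to $\psi$ and use $K(u)=K_0-K(w)$.

3. Taking $F(x,V)=(x-V)\phi(x)-g(x)$ in (\ref{anti}) gives
\[
E\phi(W)-E\phi(W^*)=\frac{1}{ED^2}E\Big\{D\int_{W'}^W(x-V)\phi'(x)\,dx\Big\}.
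\]
The right side is the mean of $(x-V)\phi'(x)$ under a probability measure. By (\ref{id}) with $\phi(x)=x^2/2$, the mean of $(x-V)^2$ under this measure is $K_0+\kappa/3$. The Cauchy--Schwarz inequality completes the proof. \done

The cubic term in (\ref{var}) will be estimated by applying the next lemma conditionally.

\begin{lemma}\label{local}
Let $Y,\tilde Y$ be bounded and i.i.d., and let $u,w$ be nondecreasing with $u(x)+w(x)=x$. With $v=\Var Y$ and $t=\Cov(Y,w(Y))$,
\[
E\{(Y-\tilde Y)(u(Y)-u(\tilde Y))^3\}\ge 8(v^2-3vt+2t^2).
\]
\end{lemma}

\pf Assume $v>0$, as otherwise both sides vanish. Monotonicity of $u$ and $w$ gives $0\le t\le v$. Let $\xi=u(Y)-Eu(Y)$, define $\tilde\xi$ likewise, and call the left side $A$. Expanding the cube,
\[
A=E\{(Y-\tilde Y)(\xi^3-\tilde\xi^3)\}+6(v-t)E\xi^2.
\]
The product $(Y-\tilde Y)(\xi-\tilde\xi)$ is nonnegative, and
\begin{equation}\label{quarter}
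r^2+rs+s^2\ge(r-s)^2/4\qquad\mbox{for all real }r,s.
\end{equation}
So the first term is at least $A/4$, and $A\ge8(v-t)E\xi^2$. By Cauchy--Schwarz, $E\xi^2\ge(v-t)^2/v$. Finally $(v-t)^3/v\ge v^2-3vt+2t^2$, because $t\le v$. \done

\section{Bounds in the Normal Approximation}

We use the solution of (\ref{stein}) for which $f'$ has polynomial growth. When $\|h^{(k)}\|<\infty$, the representation of Barbour [\ref{b90}] and G\"otze [\ref{g91}] reads
\begin{equation}\label{ou}
f^{(k)}(x)=\int_0^1t^{k-1}Eh^{(k)}(tx+\sqrt{1-t^2}\,Z)\,dt,
\end{equation}
so that $\|f^{(k)}\|\le\|h^{(k)}\|/k$. We also need the bounds
\begin{equation}\label{daly}
\|f^{(3)}\|\le2\|h'\|,\qquad \|f^{(4)}\|\le2\|h''\|,
\end{equation}
due to Stein [\ref{st86}] and Daly [\ref{daly}] respectively. The passage from these facts to the following theorem is standard; for (\ref{b1}) see [\ref{g07}], and for the iteration which gives (\ref{b2}) see [\ref{b86}].

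\begin{theorem}\label{general}
Let $W$ have mean zero, variance $\sigma^2>0$ and finite fourth moment. Then, whenever the norms on the right are finite,
\begin{align}
|Eh(W/\sigma)-\Phi h|&\le\frac{2\delta_1}{\sigma}\|h'\|,\label{b1}\\
|Eh(W/\sigma)-\Phi h|&\le\frac{|\gamma|}{6}\|h^{(3)}\|+\frac{\delta_2}{4\sigma^2}\|h^{(4)}\|,\label{b4}
\end{align}
and
\begin{equation}\label{b2}
\Big|Eh(W/\sigma)-\Phi h-\frac\gamma6E\{(Z^3-3Z)h(Z)\}\Big|
\le2\Big(\frac{\delta_2}{\sigma^2}+\frac{|\gamma|\delta_1}{\sigma}\Big)\|h''\|.
\end{equation}
If $\gamma=0$, the first term in (\ref{b4}) is omitted and $h^{(3)}$ need not be bounded.
\end{theorem}

\pf Inequality (\ref{b1}) follows from (\ref{basic}) and (\ref{daly}). With $\phi(x)=f''(x/\sigma)$, equation (\ref{basic}) can be written
\begin{equation}\label{expand}
Eh(W/\sigma)-\Phi h=\frac\gamma2Ef^{(3)}(W/\sigma)+\Delta(\phi),
\end{equation}
and $|\Delta(\phi)|\le\delta_2\|f^{(4)}\|/\sigma^2$. Now (\ref{ou}) yields (\ref{b4}). Next, (\ref{b1}) applied to $f^{(3)}$ shows that $Ef^{(3)}(W/\sigma)$ is within $2\delta_1\|f^{(4)}\|/\sigma$ of $\Phi f^{(3)}$. Gaussian integration by parts in (\ref{stein}) gives $E\{(Z^3-3Z)h(Z)\}=3\Phi f^{(3)}$, so (\ref{b2}) follows from (\ref{expand}) and (\ref{daly}). \done

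\section{Application: Simple random sampling}

Let the population satisfy (\ref{pop}), let $S$ be a uniformly chosen subset of $\{1,\ldots,N\}$ of size $n$, where $0<n<N$, and put
\[
m=N-n,\qquad W=\sum_{i\in S}a_i,\qquad Q=\sum_{i\in S}a_i^2,\qquad C=\sum_{i\in S}a_i^3.
\]
Then $\sigma^2=nm/(N-1)$. Replacing $S$ by its complement and each $a_i$ by $-a_i$ changes neither $W$ nor $\beta$, so in the proofs we may and do assume $n\le m$.

\medskip\noindent{\bf Construction of $W'$ and $V$.}
Given $S$, choose $I\in S$ and $J\notin S$ uniformly and independently, and set
\[
W'=W-a_I+a_J,\qquad V=\frac{N(W-a_I)+m(a_I+a_J)}{N-1}.
\]
Thus
\[
D=a_I-a_J,\qquad T=\frac{na_I-ma_J-W}{N-1}.
\]
We call the map $(S,I,J)\mapsto((S\setminus\{I\})\cup\{J\},J,I)$ the swap. For a function $Y$ of $(S,I,J)$, let
\[
G(Y)=nm\,E(DY|S)=\sum_{i\in S}\sum_{j\notin S}(a_i-a_j)Y(S,i,j).
\]

\begin{proposition}\label{constr}
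The variables $W,W',V$ satisfy (\ref{frame}) with $\theta=nm/N$.
\end{proposition}

\pf The swap preserves the law of $(S,I,J)$, interchanges $W$ and $W'$, and fixes $V$. Since $\sum_{j\notin S}a_j=-W$, we have $G(1)=NW$ and
\[
(N-1)G(T)=nmQ+nm(N-Q)+NW^2-NW^2=nmN.
\]
Dividing $G(1)$ and $G(T)$ by $N$ gives the two remaining conditions. \done

To bring in Lemma \ref{local} we use three sets, each fixed by the swap:
\[
A_1=\{I,J\},\qquad A_2=S^c\cup\{I\},\qquad A_3=S\cup\{J\}.
\]
Their sizes are $k_1=2$, $k_2=m+1$ and $k_3=n+1$. Let ${\cal F}_2$ be generated by $A_2$, let ${\cal F}_3$ be generated by $A_3$, and let ${\cal F}_1$ be generated by both. Given ${\cal F}_j$, the pair $(I,J)$ is a uniform ordered pair of distinct elements of $A_j$. Up to a common ${\cal F}_j$-measurable shift, $(W,W')$ equals $(a_I,a_J)$ for $j=1,2$ and $(-a_J,-a_I)$ for $j=3$. In particular
\[
v_j=\Var(W|{\cal F}_j)
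\]
is the variance of the uniform distribution on the list $(a_i)_{i\in A_j}$, and $v_1=D^2/4$.

Let $\tilde W_j$ be a conditionally independent copy of $W$ given ${\cal F}_j$. If $F$ vanishes on the diagonal, then
\[
E\{F(W,\tilde W_j)|{\cal F}_j\}=\frac{k_j-1}{k_j}E\{F(W,W')|{\cal F}_j\}.
\]
Taking $F(x,x')=(x-x')^2$ and using $ED^2=2N/(N-1)$, we find
\begin{equation}\label{vbar}
\bar v_j:=Ev_j=\frac{N(k_j-1)}{(N-1)k_j}\ge\bar v_1=\frac{N}{2(N-1)}.
\end{equation}
Consequently, for any such $F$ and any ${\cal F}_j$-measurable $Y$,
\begin{equation}\label{transfer}
\frac{E\{YF(W,W')\}}{ED^2}=\frac{E\{YF(W,\tilde W_j)\}}{2\bar v_j}.
\end{equation}

Fix nondecreasing $u,w$ with $u(x)+w(x)=x$, and for $j=1,2,3$ define
\[
y_0=\frac{E(D\nabla w)}{ED^2},\qquad y_j=\frac{E(v_jD\nabla w)}{ED^2},\qquad
z=\frac{E\{D(\nabla u)^3\}}{12\,ED^2},\qquad q_j=\frac{Ev_j^2}{\bar v_j}.
\]
Since $ED^4=(2\beta+6)N/(N-1)$, we have $q_1=(\beta+3)/4$. By (\ref{var}), our task is to bound $K(w)+z$ from below. The next proposition expresses $K(w)$ through the $y_j$, and the one after it compares these with $z$.

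\begin{proposition}\label{decomp}
If $n=1$, then $K(w)=y_0$. If $n\ge2$, put $H=(N-2)(N-1)^2$ and
\begin{align*}
\lambda_0&=\frac{(3N-2)nm}{H},&\lambda_1&=\frac{4\{(N+1)nm-N^2\}}{H},\\
\lambda_2&=\frac{m(m+1)^2}{H},&\lambda_3&=\frac{n(n+1)^2}{H}.
\end{align*}
Then
\begin{equation}\label{Kdec}
K(w)=\lambda_1y_1+\lambda_2y_2+\lambda_3y_3-\lambda_0y_0.
\end{equation}
If $n=2$, then also $9y_3=8y_1$. These identities hold for every function $w$, monotone or not.
\end{proposition}

\pf By definition, $K(w)=\Cov(G(T^2),w(W))/(N\sigma^2)$. If $Y$ is fixed by the swap, then $EG(Y)=0$ and
\begin{equation}\label{cov}
\frac{E(YD\nabla w)}{ED^2}=\frac{2E\{YDw(W)\}}{ED^2}=\frac{\Cov(G(Y),w(W))}{N\sigma^2}.
\end{equation}
It therefore suffices to prove the corresponding identities for $G$, up to additive constants.

We have $G(a_Ia_J)=-QW-W(N-Q)=-NW$. Since $D^3=a_I^3-a_J^3-3a_Ia_JD$, this gives $G(D^2)=N(C-n\alpha+3W)$. To compute $G(v_2)$ and $G(v_3)$, use
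\begin{align*}
(m+1)^2v_2&=(m+1)(N-Q)-W^2+2Wa_I+ma_I^2,\\
(n+1)^2v_3&=(n+1)Q-W^2-2Wa_J+na_J^2,
\end{align*}
together with $\sum_{j\notin S}(a_i-a_j)=ma_i+W$ and $\sum_{i\in S}(a_i-a_j)=W-na_j$. To compute $G(T^2)$, use
\begin{align*}
\sum_{j\notin S}(na_i-ma_j-W)^2&=m\{n^2a_i^2-W^2+m(N-Q)\},\\
\sum_{i\in S}(na_i-ma_j-W)^2&=n\{m^2a_j^2-W^2+nQ\}.
\end{align*}
In each case $G(Y)$ is a constant plus a linear combination of $W^3$, $QW$, $C$ and $W$, with the following coefficients.
\[
\begin{array}{c|cccc}
Y&W^3&QW&C&W\\ \hline
1&0&0&0&N\\
4v_1&0&0&N&3N\\
(m+1)^2v_2&2-N&3m-(m+1)N&m^2&(m+1)N^2\\
(n+1)^2v_3&2-N&(n+1)N-3n&n^2&3nN\\
(N-1)^2T^2&-N&(n-m)N&nmN&m^2N
\end{array}
\]
Multiply the first four rows by $-(3N-2)nm$, $(N+1)nm-N^2$, $m$ and $n$ respectively, and add. The result is $N-2$ times the last row, which proves (\ref{Kdec}). For $n=1$ we have $W^3=QW=C$, and the last row reduces to $(N-1)^2$ times the first. For $n=2$ we have $W^3=3QW-2C$, and the fourth row reduces to twice the second. \done

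\begin{proposition}\label{ineq}
We have $y_1\ge y_0$, and for $j=1,2,3$,
\begin{equation}\label{yz}
y_j+z\ge\frac{q_j}{3}+\frac23\bar v_jy_0^2.
\end{equation}
\end{proposition}

\pf Since $G(a_Ia_J)=-G(1)$, we have $G(D^2)=G(a_I^2+a_Ia_J+a_J^2)+3G(1)$. By (\ref{cov}), (\ref{quarter}) and $D\nabla w\ge0$, it follows that $4y_1\ge y_1+3y_0$, which is the first claim.

Let $t_j=\Cov(W,w(W)|{\cal F}_j)$. By (\ref{transfer}),
\begin{equation}\label{yt}
y_0=Et_j/\bar v_j,\qquad y_j=E(v_jt_j)/\bar v_j.
\end{equation}
Using (\ref{transfer}) again, and then Lemma \ref{local} conditionally on ${\cal F}_j$,
\[
z=\frac{E\{(W-\tilde W_j)(u(W)-u(\tilde W_j))^3\}}{24\bar v_j}
\ge\frac{E(v_j^2-3v_jt_j+2t_j^2)}{3\bar v_j}.
\]
As $Et_j^2\ge(Et_j)^2=\bar v_j^2y_0^2$, inequality (\ref{yz}) follows. \done

It remains to evaluate $\kappa$ and $K_0$. Put $\rho=\tau=0$ if $n=1$, and otherwise
\[
\rho=\frac{(n-1)(m-1)}{N-2},\qquad\tau=\frac{\rho}{N-3}.
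\]
Also let $\beta_N=1+(N-2)^2/(N-1)$. In the next proposition, the formulas for $\gamma$ and $\kappa$ and the range of $\beta$ are classical.

\begin{proposition}\label{moments}
We have $1\le\beta\le\beta_N$, and $\gamma=\alpha(m-n)/\{(N-2)\sigma\}$, read as zero when $N=2$. Further,
\begin{align}
\kappa&=\beta-3-6\tau\Big(\beta-\frac{2N-3}{N-1}\Big),\label{kappa}\\
K_0&=1+\tau\Big(\frac{N\beta}{N-1}-\frac{3N^2-8N+6}{(N-1)^2}\Big),\label{K0}
\end{align}
and hence
\begin{equation}\label{sum}
\frac\kappa6+K_0=\frac{\beta+3}{6}-\frac{\tau(\beta_N-\beta)}{N-1}.
\end{equation}
\end{proposition}

\pf Clearly $\beta\ge1$. By (\ref{pop}), the sums of $a_i^3a_j$, $a_i^2a_j^2$, $a_i^2a_ja_k$ and $a_ia_ja_ka_l$ over distinct indices are
\[
-N\beta,\qquad N(N-\beta),\qquad -N(N-2\beta),\qquad 3N(N-2\beta).
\]
For $N\le3$ the last sum is empty, so $\beta=N/2=\beta_N$. For $N\ge4$ the sum of $(a_i-a_j)^2(a_k-a_l)^2$ over distinct indices equals $4N^2(N-1)(\beta_N-\beta)$, so $\beta\le\beta_N$.

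If $n=1$, then $\gamma=\alpha$, $\kappa=\beta-3$, and $K_0=1$ by Proposition \ref{decomp}. Let $n\ge2$, and let $p_k$ be the probability that $S$ contains $k$ given indices. Expanding the powers of $W$,
\begin{align*}
EW^3&=N\alpha(p_1-3p_2+2p_3),\qquad E(CW)=N\beta(p_1-p_2),\\
E(QW^2)&=N\beta(p_1-3p_2+2p_3)+N^2(p_2-p_3),\\
EW^4&=N\beta(p_1-p_2)+3N(N-2\beta)(p_2-2p_3+p_4).
\end{align*}
Here $N(p_1-p_2)=\sigma^2$, $N(p_2-p_3)=\sigma^2(n-1)/(N-2)$ and $N(p_2-2p_3+p_4)=\sigma^2\tau$. This gives $\gamma$, and
\begin{equation}\label{W4}
EW^4=\sigma^2\{\beta+3\tau(N-2\beta)\}.
\end{equation}
The last row of the table above gives
\[
(N-1)^2K_0=-\beta-3\tau(N-2\beta)-\frac{(m-n)\{(m-n)\beta+(n-1)N\}}{N-2}+nm\beta+m^2.
\]
Now (\ref{kappa}) and (\ref{K0}) follow on substituting
\begin{gather*}
nm=N-1+(N-2)\rho,\qquad \frac{(m-n)^2}{N-2}=N-2-4\rho,\\
m^2-\frac{(m-n)(n-1)N}{N-2}=(N-1)^2-(3N-2)\rho,
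\end{gather*}
and together they give (\ref{sum}). \done

We can now state the main result. Let
\[
\zeta_4=\sup\{|Eh(W/\sigma)-\Phi h|:\|h^{(4)}\|\le1\}
\]
be Zolotarev's distance of order four between $W/\sigma$ and $Z$.

\begin{theorem}\label{main}
Let $W$ be the sum of a simple random sample of size $n$, where $0<n<N$, from any population satisfying (\ref{pop}). Then
\begin{equation}\label{delta2}
|E\phi(W^*)-E\phi(W)-EW^*\,E\phi'(W)|\le\frac{\beta+1}{6}\|\phi''\|,
\end{equation}
and
\begin{equation}\label{mainbd}
|Eh(W/\sigma)-\Phi h|\le\frac{|\gamma|}{6}\|h^{(3)}\|+\frac{\beta+1}{24}\,\frac{N-1}{n(N-n)}\,\|h^{(4)}\|.
\end{equation}
The first term in (\ref{mainbd}) is absent if $\alpha=0$ or $N=2n$.

Both coefficients are optimal. Equality holds in (\ref{mainbd}) for every population when $h(x)=x^3$. For every $n\ge1$ and $b\ge1$ there are symmetric populations for which, as $N\to\infty$,
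\[
\beta\to b\qquad\mbox{and}\qquad\sigma^2\zeta_4\to\frac{b+1}{24}.
\]
\end{theorem}

By (\ref{b4}), the last assertion shows that (\ref{delta2}) is optimal as well. The constant is also attained in a finite case: if half of the $a_i$ equal $1$ and half equal $-1$, then $n=1$ and $h(x)=x^4$ give equality in (\ref{mainbd}). To compare with (\ref{old}), let $\alpha=0$ and $n/N\to p$. Then (\ref{mainbd}) gives $B_1=0$ and $B_2=(\beta+1)/\{24(1-p)\}$. The ratio of the old value of $B_2$ to the new one is $3(11\beta+45)/(\beta+1)$, which lies between 33 and 84.

\medskip
\pf By Theorem \ref{general}, (\ref{mainbd}) follows from (\ref{delta2}). By (\ref{var}) and (\ref{sum}), inequality (\ref{delta2}) follows once we show, for all $u,w$ as above, that
\begin{equation}\label{goal}
K(w)+z\ge\frac13-\frac{\tau(\beta_N-\beta)}{N-1}.
\end{equation}
We prove (\ref{goal}) in Cases 1 to 3. In the one remaining case we prove (\ref{delta2}) directly.

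\medskip\noindent Case 1: $n=1$. Here $A_2=\{1,\ldots,N\}$, so $v_2=q_2=1$ and $K(w)=y_0=y_2$. Thus (\ref{goal}) follows from (\ref{yz}) with $j=2$.

\medskip\noindent Case 2: $3\le n\le m$. Then $N\ge6$, $nm\ge3(N-3)$ and $1\le\rho\le(N-2)/4$. Define
\[
\mu=1-\lambda_2-\lambda_3,\qquad\nu=\lambda_1-\mu,\qquad c=\lambda_0-\nu.
\]
From the values in Proposition \ref{decomp},
\begin{gather*}
H\mu=(3N+4)nm-6N^2+4N-2\ge3N^2-11N-38>0,\\
H\nu=Nnm+2(N-1)^2>0,\qquad c=\frac{2\rho}{N-1}.
\end{gather*}
Let $\bar q=\mu q_1+\lambda_2q_2+\lambda_3q_3$. The weights $\mu,\lambda_2,\lambda_3$ are positive with sum one, so (\ref{Kdec}), Proposition \ref{ineq} and (\ref{vbar}) give
\begin{align*}
K(w)+z&=\mu(y_1+z)+\lambda_2(y_2+z)+\lambda_3(y_3+z)+\nu y_1-\lambda_0y_0\\
&\ge\frac{\bar q}{3}+\frac23\bar v_1y_0^2-cy_0
\ \ge\ \frac{\bar q}{3}-\frac{3c^2}{8\bar v_1}
\ =\ \frac{\bar q}{3}-\frac{3\rho^2}{N(N-1)}.
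\end{align*}
It is therefore enough to verify
\begin{equation}\label{numeric}
\bar q-1+\frac{3\tau(\beta_N-\beta)}{N-1}\ge\frac{9\rho^2}{N(N-1)}.
\end{equation}
To evaluate $\bar q$, take $w(x)=x$ in (\ref{Kdec}). For this choice (\ref{yt}) gives $y_0=1$ and $y_j=q_j$, whence
\[
\bar q=K_0+\lambda_0-\nu q_1=K_0+c-\nu(\beta-1)/4.
\]
By (\ref{K0}), the left side of (\ref{numeric}) is an affine function of $\beta$, so we need only check the endpoints $1$ and $\beta_N$.

At $\beta=1$ we have $\bar q-1=-\tau N/(N-1)^2$. Since $3(N-2)^2-N=(N-3)(3N-4)$, the left side of (\ref{numeric}) is $\rho(3N-4)/(N-1)^2$. The inequality holds because
\[
9\rho(N-1)\le\tfrac94(N-2)(N-1)\le N(3N-4).
\]

At $\beta=\beta_N$ we have $K_0=1+\rho(N-2)/(N-1)$, and the left side of (\ref{numeric}) is
\begin{align*}
\bar q-1&=\frac{N\rho}{N-1}-\frac{N(N-2)^2\rho}{4(N-1)^3}-\frac{(N-2)(3N-2)}{4(N-1)^2}\\
&=\frac{N^2(3N-4)(\rho-1)+7N^2-12N+4}{4(N-1)^3}\ \ge\ \frac{3N(\rho-1)+7}{4(N-1)}.
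\end{align*}
So it suffices that $3N^2(\rho-1)+7N\ge36(\rho+1)(\rho-1)+36$. This is true because $\rho\ge1$, $7N\ge36$ and $36(\rho+1)\le9(N+2)\le3N^2$.

\medskip\noindent Case 3: $n=2$ and $N\ge5$. Now $\lambda_2=1$ and $9y_3=8y_1$, so (\ref{Kdec}) and $y_1\ge y_0$ give
\[
K(w)=y_2+\frac{4Ny_1-(6N-4)y_0}{(N-1)^2}\ge y_2-\frac{2(N-2)}{(N-1)^2}\,y_0.
\]
Apply (\ref{yz}) with $j=2$, where $\bar v_2=N(N-2)/(N-1)^2$, and minimize over $y_0$ to obtain
\[
K(w)+z\ge\frac{q_2}{3}-\frac{3(N-2)}{2N(N-1)^2}.
\]
The set $A_2$ omits one uniformly distributed index $i$, and $v_2=N(N-1-a_i^2)/(N-1)^2$. Hence
\[
q_2=1-\frac{1}{(N-1)^2}+\frac{N(\beta-1)}{(N-2)(N-1)^2}.
\]
After multiplication by $3(N-1)^2$, we see that (\ref{goal}) holds if
\[
\frac{N(\beta-1)+3(N-1)(\beta_N-\beta)}{N-2}\ge1+\frac{9(N-2)}{2N}.
\]
The left side decreases in $\beta$, so it is at least its value $N(N-2)/(N-1)$ at $\beta_N$. For $N=5$ the resulting inequality reads $3.75\ge3.7$, and for $N=6$ it reads $4.8\ge4$. For $N\ge7$ the left side exceeds $11/2$ and the right side does not.

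\medskip\noindent Case 4: $n=2$ and $N=4$. Here $EW^*=0$ and $\sigma^2=4/3$, and (\ref{W4}) gives $EW^4=\sigma^2(6-2\beta)$. Also $W^2\le4$, by Cauchy--Schwarz applied to $2W=\sum_{i\in S}a_i-\sum_{j\notin S}a_j$. We may assume $\phi(0)=\phi'(0)=0$. Then (\ref{zb}) and Taylor's formula give
\[
\sigma^2\Delta(\phi)=E\Big\{W^2\int_0^1\Big(\frac{W^2t^2}{2}-\frac{4t}{3}\Big)\phi''((1-t)W)\,dt\Big\}.
\]
The function $s\mapsto\int_0^1|st^2/2-4t/3|\,dt$ is convex, and equals $2/3$ at $s=0$ and $16/81$ at $s=4$. It is therefore at most $2/3-s/12$ on $[0,4]$, and
\[
\delta_2\le\frac23-\frac{6-2\beta}{12}=\frac{\beta+1}{6}.
\]
This completes the proof of (\ref{delta2}) and (\ref{mainbd}).

\medskip
We turn to optimality. For $h(x)=x^3$, both sides of (\ref{mainbd}) equal $|\gamma|$. Now fix $n$ and $b$, and let $N\to\infty$ through even values. Take two elements equal to $\pm r$, where $r^4=(b-1)N/2$, and divide the others equally between $\pm s$, where $s^2=(N-2r^2)/(N-2)\to1$. Then (\ref{pop}) holds with $\alpha=0$ and $\beta\to b$, and $\sigma^2\to n$. The variable $Y=W/\sigma$ converges in distribution to the standardized sum $Y_0$ of $n$ independent symmetric signs. We have $EY_0^4=3-2/n$, while $EY^4\to3+(b-3)/n$ by (\ref{kappa}).

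For $M>\sqrt n$ let
\[
h_M(x)=\{2(|x|-M)_+^4-x^4\}/24,
\]
so that $\|h_M^{(4)}\|=1$. The function $(|x|-M)_+^4-x^4$ is $O(1+|x|^3)$, and $|Y_0|<M$. By uniform integrability,
\[
E(|Y|-M)_+^4\to\lim EY^4-EY_0^4=(b-1)/n.
\]
It follows that
\[
Eh_M(Y)-\Phi h_M\to\frac{b+1}{24n}-\frac{E(|Z|-M)_+^4}{12}.
\]
Letting $M\to\infty$ gives $\liminf\sigma^2\zeta_4\ge(b+1)/24$, and (\ref{mainbd}) supplies the matching upper bound. \done

The same estimate applies to test functions with two derivatives. Expansions of the following type go back to [\ref{b86}] and [\ref{sch}]. What we add here are explicit constants, which we do not claim to be optimal.

\begin{corollary}\label{two}
In the setting of Theorem \ref{main}, $\delta_1\le\frac23\sqrt\beta$ and
\[
\Big|Eh(W/\sigma)-\Phi h-\frac\gamma6E\{(Z^3-3Z)h(Z)\}\Big|\le\frac{2\beta}{\sigma^2}\|h''\|.
\]
If $\gamma=0$, the factor $2\beta$ may be replaced by $(\beta+1)/3$.
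\end{corollary}

\pf By part 3 of Theorem \ref{identity}, (\ref{kappa}) and (\ref{K0}),
\[
\delta_1^2\le\frac\beta3-\frac{\tau(N-2)}{N-1}\Big(\beta-\frac{N}{N-1}\Big)
\le\frac\beta3+\frac{\tau(N-2)}{(N-1)^2}\le\frac\beta3+\frac19\le\frac{4\beta}{9},
\]
since either $\tau=0$, or $N\ge4$ and $\tau\le1/2$. Also $|\gamma|\le|\alpha|/\sigma\le\sqrt\beta/\sigma$ and $\delta_2\le(\beta+1)/6\le\beta/3$. Both assertions now follow from (\ref{b2}). \done

Two derivatives cannot be weakened to a H\"older condition on $h'$. For the population of values $\pm1$, the function $h(x)=\cos\{\pi(\sigma x-n)\}$ has $Eh(W/\sigma)=1$ and $|\Phi h|\le e^{-\pi^2\sigma^2/2}$. For $0<\epsilon\le1$, the H\"older constant of $h'$ with exponent $\epsilon$ is $O(\sigma^{1+\epsilon})$. The error over functions whose derivative has H\"older constant one is thus at least of order $\sigma^{-1-\epsilon}$, whatever the sampling fraction.

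The constant in Theorem \ref{main} is the best one valid for all $N$, but it is not attained for every pair $(n,N)$. Our last result gives the exact asymptotic value of $B_2$ in the regime of (\ref{old}).

\begin{proposition}\label{asymp}
Suppose that $\gamma=0$, and that $N\to\infty$ with $n/N\to p\in(0,1)$ and $\beta=o(N)$. Then, uniformly over $\|h^{(4)}\|\le1$,
\[
\sigma^2\{Eh(W/\sigma)-\Phi h\}=\frac{\kappa}{24}\Phi h^{(4)}+o(\beta).
\]
Consequently
\[
n\zeta_4=\frac{|\beta-3-6p(1-p)(\beta-2)|}{24(1-p)}+o(\beta).
\]
\end{proposition}

\pf Let $U$ be uniform on $[0,1]$ and independent of $(S,I,J)$, and put
\[
L=\frac{D^2}{2ED^2}\big\{(T-UD)^2-\lambda_1v_1-\lambda_2v_2-\lambda_3v_3+\lambda_0\big\}.
\]
By (\ref{id}) and (\ref{Kdec}), $\Delta(\phi)=E\{L\phi''(W-UD)\}$. In particular $EL=\kappa/6$, and by (\ref{expand}),
\begin{equation}\label{Lrep}
\sigma^2\{Eh(W/\sigma)-\Phi h\}=E\{Lf^{(4)}((W-UD)/\sigma)\}.
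\end{equation}
From (\ref{ou}), $|f^{(4)}|\le1/4$ and $\Phi f^{(4)}=\Phi h^{(4)}/4$. Differentiating the Gaussian density in (\ref{ou}), as in [\ref{gaunt}], also gives $\|f^{(5)}\|\le E|Z|\int_0^1t^4(1-t^2)^{-1/2}dt<1$.

Obtain $L_0$ from $L$ by replacing $T$ with $(na_I-ma_J)/(N-1)$, and $v_2$ and $v_3$ with $1$. Then $L_0$ is a function of $(I,J,U)$, and $E|L_0|=O(\beta)$ since the $\lambda_j$ are bounded. By (\ref{W4}), $E(W/N)^4=O(N^{-2})$. For $j=2,3$, the variable $v_j$ is the mean square minus the squared mean of a simple random sample whose size is of order $N$. The mean square has expectation one and variance $O(\beta/N)$, and the mean has fourth moment $O(N^{-2})$, so $E(v_j-1)^2=O(\beta/N)$. H\"older's inequality now gives $E|L-L_0|=O(\beta/\sqrt N)$.

Given $(I,J)$, the variable $W-a_I$ is the sum of a simple random sample of size $n-1$ from the other $N-2$ values. Since $\max|a_i|\le(N\beta)^{1/4}=o(\sqrt N)$, this smaller population has mean $o(N^{-1/2})$, variance $1+o(1)$ and standardized fourth moment $O(\beta)$, uniformly in $(I,J)$. Applying (\ref{b1}) to it, with the bound on $\delta_1$ from Corollary \ref{two}, we obtain
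\[
E\{f^{(4)}((W-UD)/\sigma)\,|\,I,J,U\}=\Phi f^{(4)}+o(1),
\]
uniformly in $h$ and $(I,J,U)$. Thus (\ref{Lrep}) equals $EL\cdot\Phi f^{(4)}+o(\beta)$, which is the first assertion. The second follows from (\ref{kappa}), because $\tau\to p(1-p)$, $\sigma^2/n\to1-p$, and the supremum of $|\Phi h^{(4)}|$ is one. \done

\section*{Bibliography}
\begin{enumerate}

\item\label{b86} Barbour, A.D. (1986). Asymptotic expansions based on smooth functions in the central limit theorem. {\sl Probab. Theory Related Fields} {\bf 72}, 289--303.

\item\label{b90} Barbour, A.D. (1990). Stein's method for diffusion approximations. {\sl Probab. Theory Related Fields} {\bf 84}, 297--322.

\item\label{bg} Bloznelis, M. and G\"otze, F. (2002). An Edgeworth expansion for symmetric finite population statistics. {\sl Ann. Probab.} {\bf 30}, 1238--1265.

\item\label{daly} Daly, F. (2008). Upper bounds for Stein-type operators. {\sl Electron. J. Probab.} {\bf 13}, 566--587.

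\item\label{dls} Denuit, M., Lef\`evre, C. and Shaked, M. (1998). The $s$-convex orders among real random variables, with applications. {\sl Math. Inequal. Appl.} {\bf 1}, 585--613.

\item\label{fl} Fang, X. and Liu, S.-H. (2022). Edgeworth expansion by Stein's method. arXiv:2211.04174.

\item\label{gaunt} Gaunt, R.E. (2016). Rates of convergence in normal approximation under moment conditions via new bounds on solutions of the Stein equation. {\sl J. Theoret. Probab.} {\bf 29}, 231--247. arXiv:1311.6954.

\item\label{g07} Goldstein, L. (2007). $L^1$ bounds in normal approximation. {\sl Ann. Probab.} {\bf 35}, 1888--1930.

\item\label{g10} Goldstein, L. (2010). Bounds on the constant in the mean central limit theorem. {\sl Ann. Probab.} {\bf 38}, 1672--1689.

\item\label{gr} Goldstein, L. and Reinert, G. (1997). Stein's method and the zero bias transformation with application to simple random sampling. {\sl Ann. Appl. Probab.} {\bf 7}, 935--952. arXiv:math/0510619.

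\item\label{g91} G\"otze, F. (1991). On the rate of convergence in the multivariate CLT. {\sl Ann. Probab.} {\bf 19}, 724--739.

\item\label{msz} Mattner, L. and Schulz, J. (2018). On normal approximations to symmetric hypergeometric laws. {\sl Trans. Amer. Math. Soc.} {\bf 370}, 727--748.

\item\label{ms} Mattner, L. and Shevtsova, I. (2019). An optimal Berry--Esseen type theorem for integrals of smooth functions. {\sl ALEA} {\bf 16}, 487--530. arXiv:1710.08503.

\item\label{rob} Robinson, J. (1978). An asymptotic expansion for samples from a finite population. {\sl Ann. Statist.} {\bf 6}, 1005--1011.

\item\label{sch} Schneller, W. (1989). Edgeworth expansions for linear rank statistics. {\sl Ann. Statist.} {\bf 17}, 1103--1123. Consolidated version, arXiv:2607.05284.

\item\label{st72} Stein, C. (1972). A bound for the error in the normal approximation to the distribution of a sum of dependent random variables. {\sl Proc. Sixth Berkeley Symp. Math. Statist. Probab.} {\bf 2}, 583--602.

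\item\label{st86} Stein, C. (1986). {\sl Approximate Computation of Expectations}. IMS, Hayward, California.

\item\label{ty} Tyurin, I. (2009). New estimates of the convergence rate in the Lyapunov theorem. arXiv:0912.0726.

\end{enumerate}
\end{document}
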